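\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{claim}{Claim}

\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\expspace}{\textsc{ExpSpace}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vr}[1]{\mathsf{#1}}
\newcommand{\pr}[1]{\mathrm{#1}}
\newcommand{\pe}{\mathrel{+{=}}}
\newcommand{\me}{\mathrel{-{=}}}
\newcommand{\te}{\mathrel{{*}{=}}}
\newcommand{\de}{\mathrel{{/}{=}}}
\newcommand{\add}[2]{[\vr{#1}\pe #2]}
\newcommand{\sub}[2]{[\vr{#1}\me #2]}
\newcommand{\cmd}[1]{\langle #1\rangle}
\newcommand{\lp}[1]{\textbf{loop}\,(#1)}
\newcommand{\test}[2]{\textbf{test}(\vr{#1};\vr{#2})}

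\title{Reachability in Two-Dimensional Pushdown\\ Vector Addition Systems is 2-\expspace-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pushdown vector addition systems combine a stack with counters that cannot be tested for zero. Their reachability problem has recently been shown decidable, but little is known about its complexity when there are few counters. With two counters, the best lower bound has been polynomial space, which holds already without the stack. We prove that the problem is hard for doubly exponential space. It therefore cannot be solved in exponential space and, by a recent upper bound, it is strictly harder than reachability with four counters and no stack. We also show that two counters and a stack can force runs of triply exponential length, even when nothing is required of the final counter values.

The main device is a procedure that uses one counter to add a prescribed number with exponentially many digits to the other counter, while preserving a parameter stored in the first. With it we perform doubly exponentially many multiplications by fractions whose product is exactly~$2$, and verify them all by one comparison. The resulting triply exponential number pays for the zero tests of a machine that simulates doubly exponential space.
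\end{abstract}

\section{Introduction}

A vector addition system with states (VASS) is a finite automaton with counters that range over the naturals and can be incremented and decremented, but not tested for zero. A pushdown VASS has in addition a stack, so it can model programs that both recurse and use unbounded resources. The number of counters is called the dimension. The reachability problem asks whether some run leads from one given configuration to another.

The problem can also be stated in terms of grammars~\cite{LST15}. Given a context-free grammar whose terminals are vectors in $\Z^d$, does it generate a sequence whose sum is zero and all of whose partial sums are nonnegative? This paper is about the case $d=2$, that is, about closed walks in the quarter plane.

\paragraph{History of the Problem.}
Without a stack, reachability is Ackermann-complete \cite{LS19,CO21,Leroux21}, and it is much easier in small dimensions. With numbers written in binary, it is \pspace-complete in dimension two~\cite{BFGHM15}. Recent preprints show that it is \pspace-complete in dimension three~\cite{WT26} and in \expspace{} in dimension four~\cite{Yang26}.

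With a stack, even decidability was unknown for a long time. Atig and Ganty proved it for grammars of finite index~\cite{AG11}, Bizi\`ere and Czerwi\'nski in dimension one~\cite{BC25}, and Guttenberg, Keskin and Meyer in general~\cite{GKM26}.

The known high lower bounds need more than two counters. The non-elementary bound of Lazi\'c and Totzke~\cite{LT17} uses unboundedly many. Czerwi\'nski, Jecker, Lasota, Leroux and Orlikowski~\cite{CJLLO23} proved hardness for level $k\ge3$ of the fast-growing hierarchy in dimension $\lfloor k/2\rfloor+6$, and deduced that in all sufficiently large dimensions a stack makes reachability harder than one more counter does. In dimension two, the best lower bound we are aware of is \pspace. It is inherited either from two counters without a stack~\cite{BFGHM15} or from one counter with a stack~\cite{EHLLLS21}. These results leave open whether adding a stack to two counters increases the complexity at all.

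\paragraph{Main Result and Its Consequences.}
We show that it does, by at least two exponentials: reachability in two-dimensional pushdown VASS is 2-\expspace-hard under polynomial-time reductions, even with unary updates. This has the following consequences.
\begin{itemize}
\item By the space hierarchy theorem, the problem is not in \expspace.
\item In view of~\cite{Yang26}, it has no polynomial-time reduction to reachability in four-dimensional VASS. So, already in dimension two, a stack makes reachability harder than two more counters do.
\item Emptiness of leftmost Petri net controlled grammars with two additional places is 2-\expspace-hard, since the two problems are polynomially equivalent~\cite[Theorem~4.5]{TSF26}.
\end{itemize}
The proof also yields two-dimensional instances of the coverability problem whose shortest runs are triply exponential. We do not prove a matching upper bound.

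\paragraph{Weak Multiplications and Doubly Exponential Runs.}
We first recall two known techniques. Let $p>q$. The productions
\[
Y\;\to\;\varepsilon\;\mid\;\sub{x}{q}\;Y\;\add{x}{p}
\]
multiply the counter $\vr{x}$ by at most $p/q$. They achieve that factor only if they empty the counter midway, and so only if its value is divisible by~$q$. Czerwi\'nski, Lasota, Lazi\'c, Leroux and Mazowiecki~\cite{CLLLM21} showed that a whole sequence of such weak multiplications can be forced to be exact. If the product of the fractions telescopes to a small number, it suffices to compare the last value with the first. In~\cite{CLLLM20}, the same authors found an exponentially long sequence of this kind that uses few distinct fractions. It forces the initial value to be divisible by a doubly exponential number.

The second technique turns a large number into zero tests. Each simulated test is charged to a budget counter, an incorrect simulation is charged too little, and the budget must be used up at the end. This cumulative check is also from~\cite{CLLLM21}. We use the version by Czerwi\'nski and Orlikowski~\cite{CO22}, called quadratic pairs, in which counters of total value $B$ need a budget of about~$B^2$.

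\paragraph{Obtaining the 2-\expspace{} Lower Bound.}
There are two difficulties.
\begin{enumerate}
\item To force a triply exponential number in the same manner, we need doubly exponentially many multiplications, by fractions that have exponentially many digits. These cannot be written in the grammar. Moreover, one counter holds the number being multiplied, so the other one must both count the multiplications and produce the fractions.
\item After paying for zero tests, we are left with three counters whose total decreases with every test. Minsky's encoding of a tape in prime exponents~\cite{Minsky67} is too wasteful to fit doubly exponential space into triply exponential values.
\end{enumerate}

For the first difficulty, we keep a small parameter in the low digits of $\vr{x}$ and run a sequence of exact multiplications in its high digits. The prime divisors of the initial value of that sequence serve as a read-only memory. This lets us add products of long geometric series to~$\vr{y}$. We then give a telescoping family of fractions which have a common denominator and whose numerators are such products. The fractions increase with the parameter, so a run gains nothing by reading too small a parameter.

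For the second difficulty, we store the tape as a queue in the digits of one counter, and remove its leading digit by subtracting the total of the counters. The decrease of the total disturbs only the low digits, which we discard after every step.

\paragraph{Organisation of the Paper.}
Section~\ref{s:prog} fixes notation. Section~\ref{s:const} builds procedures that add and subtract large constants, and Section~\ref{s:gen} uses them to generate a triply exponential number. Section~\ref{s:toll} contains the simulation of doubly exponential space, and Section~\ref{s:main} completes the reduction. We prove the versions of the known techniques that we need.

\section{Recursive Counter Programs}
\label{s:prog}

A \emph{program} is a context-free grammar whose terminals are vectors in $\Z^2$, written in binary. We call the two coordinates the counters $\vr{x}$ and $\vr{y}$, and write terminals as commands, such as $\add{x}{c}$ and $\sub{y}{c}$. Nonterminals are called \emph{procedures}. To compute a procedure means to compute all the productions that it uses.

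\subsection{Runs and Constructs}

Let $\alpha$ be a word of terminals and procedures, and let $\mathbf{u},\mathbf{v}\in\N^2$. A \emph{run} of $\alpha$ from $\mathbf{u}$ to $\mathbf{v}$ is a derivation from $\alpha$ of a terminal word $\mathbf{a}_1\cdots\mathbf{a}_k$ such that $\mathbf{u}+\mathbf{a}_1+\dots+\mathbf{a}_i\in\N^2$ for all~$i$, and the last of these vectors is~$\mathbf{v}$. Its length is~$k$. We use four constructs.
\begin{itemize}
\item The power $\alpha^k$, which takes $O(\log k)$ productions by repeated doubling.
\item $\pr{Nest}(\lambda,\alpha,\rho)$, which derives the words $\lambda^k\alpha\rho^k$ for $k\ge0$. We call $k$ the \emph{depth} and $\alpha$ the \emph{centre}. The variant $\pr{Nest}^+$ requires $k\ge1$.
\item $\pr{Rep}_K(\alpha)$ for $K\ge1$, which is the procedure $Y\to\alpha\mid\sub{x}{K}\,Y\,Y\,\add{x}{K}$.
\item The \emph{mirror} of a procedure, obtained by reversing all right-hand sides and negating all terminals. It has a run from $\mathbf{v}$ to $\mathbf{u}$ if and only if the original has a run from $\mathbf{u}$ to~$\mathbf{v}$.
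\end{itemize}

\subsection{Examples}

\begin{example}\label{ex:rep}
A counter can bound the depth of a recursion, as in the weak computers of~\cite{LST15}. Suppose that every run of $\alpha$ that starts with $\vr{x}\le s$ ends with the value of $\vr{x}$ it started with. By induction on derivations, the same holds for $\pr{Rep}_K(\alpha)$. Moreover, a run of $\pr{Rep}_K(\alpha)$ from $\vr{x}=s$ calls $\alpha$ at most $2^{\lfloor s/K\rfloor}$ times, always with $\vr{x}\le s$. The complete binary recursion of depth $\lfloor s/K\rfloor$ makes exactly that many calls.

In particular, $\pr{Rep}_K(\add{y}{1})$ preserves $\vr{x}$ and adds at most $2^{\lfloor\vr{x}/K\rfloor}$ to~$\vr{y}$, and it can add exactly that amount.\qed
\end{example}

\begin{example}\label{ex:mul}
For $p>q$, a run of $\pr{Nest}(\sub{x}{q},\varepsilon,\add{x}{p})$ of depth $k$ from $\vr{x}=a$ satisfies $kq\le a$. It ends with the value $a+k(p-q)\le a\cdot p/q$. Equality holds if and only if $kq=a$, and then we call the multiplication \emph{exact}.

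We shall apply the following observation to sequences of multiplications. Let $a_0>0$ and $a_i\le f_i\,a_{i-1}$ for $i=1,\dots,t$, where the $f_i$ are positive and have product at most~$2$. If $a_t\ge2a_0$, then the product equals $2$ and $a_i=f_i\,a_{i-1}$ for all~$i$.\qed
\end{example}

\subsection{The Reachability Problem}

We prove the lower bound for the following problem.
\begin{description}
\item[Input] A program.
\item[Question] Does its start symbol have a run from $(0,0)$ to $(0,0)$?
\end{description}
The usual translation of a grammar to a pushdown automaton reduces it in polynomial time to reachability in two-dimensional pushdown VASS (see e.g.\ \cite[Lemma~2.9]{TSF26}). Binary constants are only a convenience, since every terminal can be replaced by powers of unit vectors.

\subsection{A 2-\expspace-Hard Problem}
\label{s:queue}

A \emph{queue automaton} has a finite set $P$ of states, among them an initial, an accepting and a rejecting one. It also has an alphabet $\Gamma$ that contains letters $\#$ and $\square$, and a function $\delta\colon P\times\Gamma\to P\times\Gamma$. If $\delta(p,\gamma)=(p',\gamma')$, then one step leads from state $p$ and queue $\gamma\,\omega$ to state $p'$ and queue $\omega\,\gamma'$. The automaton halts in the accepting and in the rejecting state.
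\begin{description}
\item[Input] A queue automaton and a number $n\ge|P|+|\Gamma|$ in unary, with the promise that the automaton halts when started with the queue $\#\,\square^{T-1}$, where $T=2^{2^n}$.
\item[Question] Does it accept?
\end{description}
Every language in 2-\expspace{} reduces to this problem in polynomial time. The queue holds the tape of a deterministic Turing machine that decides the language, and the input word is built into the states. Each rotation of the queue simulates one step, with one cell held back in the state so that the head can move left. Every sufficiently large $n$ works in this reduction, so we may assume that $n$ exceeds any absolute constant.

\section{Large Constants}
\label{s:const}

In this section and the next, we fix a number $\ell\ge1$ given in unary, and let
\[
S=2^\ell,\qquad K=S+1.
\]
A procedure is \emph{steady} if each of its runs that starts with $\vr{x}\le S$ ends with the value of $\vr{x}$ it started with. We build steady procedures that change $\vr{y}$ by numbers with exponentially many digits. They may subtract too much or add too little, but they never err in the opposite direction.

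\subsection{Subtracting}

We start from a variant of the fractions of~\cite{CLLLM20}. For $m\ge1$ and $j=0,\dots,m$, let
\[
\nu_j=4^{m-j}+1,\qquad \rho_j=\nu_j/4^{m-j}=1+4^{j-m}.
\]
Then $\rho_m=2$. Since $(1+\epsilon)^2<1+4\epsilon$ for $0<\epsilon\le1$, we have
\begin{equation}\label{eq:rho}
\rho_{j-1}^2<\rho_j\qquad(j=1,\dots,m).
\end{equation}
Let $p_0=\nu_0$ and $q_0=4^m$, and for $j\ge1$ let $p_j=4^{m-j+2}\nu_j$ and $q_j=\nu_{j-1}^2$. Thus $p_0/q_0=\rho_0$ and $p_j/q_j=\rho_j/\rho_{j-1}^2$, and all these fractions exceed~$1$. The \emph{schedule} is the sequence of multiplications whose stage $j$, for $j=0,\dots,m$, multiplies $2^{m-j}$ times by $p_j/q_j$. Its product telescopes:
\[
\prod_{j=0}^m(p_j/q_j)^{2^{m-j}}=\rho_m=2.
\]

\begin{claim}\label{cl:schedule}
Starting from a positive integer $a$, all multiplications of the schedule can be exact if and only if $4^{m2^m}$ divides~$a$.
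\end{claim}

\begin{proof}
If stage $0$ is exact, then $a\,(p_0/q_0)^{2^m}$ is an integer, and the divisibility follows because $p_0$ is odd. Conversely, if stage $j$ starts from a multiple of $q_j^{2^{m-j}}$, then it can be exact and it ends with a multiple of $\nu_j^{2^{m-j}}$. For $j<m$ the latter number is $q_{j+1}^{2^{m-j-1}}$, so we conclude by induction.
\end{proof}

We run the schedule on multiples of a unit $U>S$, by means of
\begin{align*}
\pr{Mul}_j(\alpha)&=\pr{Nest}\bigl(\sub{x}{Uq_j},\ \alpha,\ \add{x}{Up_j}\bigr),\\
\pr{Tail}&=\pr{Mul}_1(\varepsilon)^{2^{m-1}}\,\pr{Mul}_2(\varepsilon)^{2^{m-2}}\cdots\,\pr{Mul}_m(\varepsilon).
\end{align*}

\begin{lemma}\label{lm:take}
Given $m$ in unary, a steady procedure $\pr{Take}_m$ is computable in polynomial time such that, for all $s\le S$ and $y,y'\in\N$, it has a run from $(s,y)$ to $(s,y')$ if and only if $y-y'$ is a positive multiple of $4^{m2^m}$.
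\end{lemma}

\begin{proof}
With $U=K$, let
\[
\pr{Take}_m=\pr{Nest}^+\bigl(\add{x}{U}\sub{y}{1},\ \ \pr{Mul}_0(\varepsilon)^{2^m}\,\pr{Tail},\ \ \sub{x}{2U}\bigr).
\]
Throughout a run we have $\vr{x}=UA+s$ for an integer $A$, and $\vr{x}\ge0$ is equivalent to $A\ge0$. If the outer depth is $a$, then the run subtracts $a$ from $\vr{y}$ and sets $A$ to~$a$. It then applies the schedule weakly to $A$, and finally subtracts $2a$ from~$A$. By Example~\ref{ex:mul}, the last subtraction is possible if and only if all the multiplications are exact, and then it leaves $A=0$. It remains to apply Claim~\ref{cl:schedule}.
\end{proof}

\subsection{Scripts}

Each exact multiplication in stage $0$ offers two further possibilities. At its centre, only the low part of $\vr{x}$ remains, so we can work with that part alone. Also, its depth reveals which primes divide the initial value. We package both in an auxiliary language.

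A \emph{script} has Boolean variables $z_1,z_2,\dots$ and one register~$\vr{v}$. It is a non-recursive context-free grammar whose terminals are the commands
\[
\cmd{z_i=0},\qquad\cmd{z_i=1},\qquad\cmd{\vr{v}\pe c}\ \text{ for $c\in\Z$ in binary},\qquad\cmd{\textbf{emit}}.
\]
An \emph{execution from $s$ to $s'$} is a generated word such that
\begin{itemize}
\item one valuation of the variables satisfies all the tests in the word, and
\item the updates lead $\vr{v}$ from $s$ to $s'$ without making it negative.
\end{itemize}
Its \emph{output} is the sum of $2^{\lfloor\vr{v}/K\rfloor}$ over all its $\cmd{\textbf{emit}}$ commands.

\begin{lemma}\label{lm:script}
From a script, a procedure is computable in polynomial time such that, for all $s\le S$:
\begin{enumerate}
\item[(a)] if the procedure has a run from $(s,y)$ to $(s',y')$, then the script has an execution from $s$ to $s'$ with output at least $y'-y$;
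\item[(b)] if the script has an execution from $s$ to $s'$ with output $o$, then the procedure has a run from $(s,y)$ to $(s',y+o)$ for every~$y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Going through the nonterminals bottom-up, we pad the productions with powers of $\cmd{\vr{v}\pe0}$ so that all words derived from the same nonterminal have the same length. Lengths are at most exponential, so we may assume that all generated words have length $2^m$, where $m\ge1$ is polynomial. Let $C$ bound the absolute values of the constants $c$, and let $U=S+2^mC+1$.

Choose distinct primes $\pi_1,\pi_2,\dots$, one for each variable, that do not divide $p_0q_0$. As $p_0q_0$ has $O(m)$ prime divisors, the $\pi_i$ can be taken of polynomial magnitude. Let $Z$ be the procedure obtained from the start symbol of the script by replacing
\begin{itemize}
\item $\cmd{\vr{v}\pe c}$ by $\pr{Mul}_0(\add{x}{c})$;
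\item $\cmd{\textbf{emit}}$ by $\pr{Mul}_0(\pr{Rep}_K(\add{y}{1}))$;
\item $\cmd{z_i=1}$ by $\pr{Mul}_0(\varepsilon)$ restricted to depths divisible by $\pi_i$;
\item $\cmd{z_i=0}$ by $\pr{Mul}_0(\varepsilon)$ restricted to depths not divisible by~$\pi_i$.
\end{itemize}
Each restriction takes $\pi_i$ nonterminals, which count the depth modulo~$\pi_i$. The required procedure is
\[
\pr{Nest}^+\bigl(\add{x}{U},\ \ Z\ \pr{Tail},\ \ \sub{x}{2U}\bigr).
\]

For (a), consider a run with outer depth $a$, and the word of the script that underlies it. The calls of $\pr{Rep}_K$ preserve~$\vr{x}$. Outside them we can therefore write $\vr{x}=UA+v$, where $A$ is an integer and $v$ is $s$ plus the constants $c$ applied so far. Since $v<U$ and $\vr{x}\ge0$, we always have $A\ge0$. So $A$ is set to $a$, undergoes the schedule weakly, and is decreased by~$2a$. By Example~\ref{ex:mul}, all the multiplications are exact.

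Hence $A=0$ and $\vr{x}=v$ at the centre of every $\pr{Mul}_0$ and at the end of the run. It follows that $v$ never becomes negative, that its last value is $s'$, and that each $\cmd{\textbf{emit}}$ adds at most $2^{\lfloor v/K\rfloor}$ to~$\vr{y}$. The $t$-th multiplication of stage $0$ has depth $a\,p_0^{t-1}/q_0^{t}$, which is divisible by $\pi_i$ if and only if $a$ is. So all the tests are satisfied by the valuation in which $z_i=1$ exactly when $\pi_i$ divides~$a$.

For (b), fix a valuation that satisfies the tests of the execution, and let $a=4^{m2^m}\prod_{z_i=1}\pi_i$. By Claim~\ref{cl:schedule}, all multiplications can be exact, and their depths then meet the restrictions. We let every call of $\pr{Rep}_K$ add the maximum. Both $A$ and $v$ stay nonnegative, so this is a run.
\end{proof}

\subsection{Adding}

For $\tau,d\in\N$, let
\[
G(\tau,d)=\sum_{t<\tau}2^{td}.
\]
In particular $G(1,d)=1$ and $G(e,1)=2^e-1$, and $G(N/d,d)=(2^N-1)/(2^d-1)$ when $d$ divides $N\ge1$. A Boolean circuit \emph{describes} a function $h\colon\{0,\dots,S\}\to\N$ if, from $s$ in binary, it computes in binary seven naturals $c,\tau_1,d_1,\tau_2,d_2,\tau_3,d_3$ such that
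\[
h(s)=2^c\cdot G(\tau_1,d_1)\cdot G(\tau_2,d_2)\cdot G(\tau_3,d_3).
\]

\begin{lemma}\label{lm:add}
From a circuit that describes a nondecreasing function $h$, a steady procedure $\pr{Add}[h]$ is computable in polynomial time such that, for all $s\le S$ and $y\in\N$, every run from $(s,y)$ adds at most $h(s)$ to $\vr{y}$, and some run adds exactly~$h(s)$.
\end{lemma}

\begin{proof}
We write a script with one variable for each input and each gate of the circuit. Its part $\pr{Gates}$ goes through the gates, chooses for each a row of its truth table, and tests the variables involved against that row. A valuation can satisfy these tests if and only if it is the evaluation of the circuit on some input $\sigma$. In that case, the bits of $\sigma$ and of the seven outputs are among the variables.

Let $d$ be such a number, with bits $d^{(0)},d^{(1)},\dots$, and let $\lambda\in\Z$. We write $\cmd{\vr{v}\pe\lambda d}$ for the sequence that, for each $i$, chooses between $\cmd{d^{(i)}=0}$ and $\cmd{d^{(i)}=1}\cmd{\vr{v}\pe\lambda2^i}$. It changes $\vr{v}$ monotonically by~$\lambda d$.

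For two such numbers $\tau$ and $d$, where $\tau$ has $b$ bits, and for a nonterminal or command $Z$ that preserves $\vr{v}$, let $\pr{For}(\tau,d,Z)$ be the nonterminal $Y_b$ in
\begin{align*}
X_0&\to Z, & X_{j+1}&\to X_j\ \cmd{\vr{v}\pe K2^jd}\ X_j\ \cmd{\vr{v}\me K2^jd},\\
Y_0&\to\varepsilon, & Y_{j+1}&\to\cmd{\tau^{(j)}=0}\ Y_j\ \mid\ \cmd{\tau^{(j)}=1}\ X_j\ \cmd{\vr{v}\pe K2^jd}\ Y_j\ \cmd{\vr{v}\me K2^jd}.
\end{align*}
By induction on $j$, the nonterminal $X_j$ calls $Z$ once with $\vr{v}$ raised by $Ktd$ for each $t<2^j$, and $Y_j$ does so for each $t<(\tau\bmod2^j)$. Both preserve~$\vr{v}$. The whole script is
\begin{gather*}
\pr{Gates}\ \ \cmd{\vr{v}\me\sigma}\ \cmd{\vr{v}\pe\sigma}\ \ \cmd{\vr{v}\pe Kc}\\
\pr{For}\bigl(\tau_1,d_1,\pr{For}(\tau_2,d_2,\pr{For}(\tau_3,d_3,\cmd{\textbf{emit}}))\bigr)\ \ \cmd{\vr{v}\me Kc}.
\end{gather*}
From $s\le S$, it has an execution with circuit input $\sigma$ if and only if $\sigma\le s$, and that execution ends in~$s$. It emits once for each triple $t_1<\tau_1$, $t_2<\tau_2$, $t_3<\tau_3$, with $\vr{v}=s+K(c+t_1d_1+t_2d_2+t_3d_3)$. As $s<K$, the output is $h(\sigma)$. We conclude by Lemma~\ref{lm:script} and the monotonicity of~$h$.
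\end{proof}

\section{Triply Exponential Generator}
\label{s:gen}

We now repeat the scheme of Lemma~\ref{lm:take} one exponential higher. The multiplications act on $\vr{y}$, their constants come from Section~\ref{s:const}, and $\vr{x}$ bounds the depth of a recursion that performs them. The outcome is as follows.

\begin{proposition}\label{pr:gen}
Procedures $\pr{High}$ and $\pr{Low}$ are computable in time polynomial in $\ell$ such that, for some integer $B\ge2^{2^{S-1}}$:
\begin{enumerate}
\item[(a)] every run of $\pr{High}$ from $(0,0)$ ends in $(D,0)$ with $D\ge B^2$, and some run ends in $(B^2,0)$;
\item[(b)] every run of $\pr{Low}$ from $(0,0)$ ends in $(0,M)$ with $M\le B$, and some run ends in $(0,B)$.
\end{enumerate}
\end{proposition}

\subsection{Fractions with a Common Denominator}

The amount added in Lemma~\ref{lm:add} may depend on $\vr{x}$, but the amount subtracted in Lemma~\ref{lm:take} may not. Our exponentially many fractions therefore need one denominator. We obtain it from a number $N$ with many divisors that are easy to list in order. Let
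\[
N=e_0=2\prod_{i<\ell}4^\ell(4^\ell+4^i),\qquad
e_s=2\prod_{i<\ell}\bigl(4^\ell+(1-b_i)\,4^i\bigr)\quad(s=1,\dots,S),
\]
where $b_0,\dots,b_{\ell-1}$ are the bits of $s-1$, the least significant first. Further, let
\[
Q=2^N-1,\qquad r_s=\frac{2^{e_s}}{2^{e_s}-1},\qquad
f_0=r_0,\qquad f_s=\frac{r_s}{r_{s-1}^2}\quad(s\ge1),\qquad g=\frac{2}{r_0\,r_S}.
\]

\begin{claim}\label{cl:frac}
Every $Q\,r_s$ is an integer, $1<f_0<f_1<\dots<f_S$, and $g>1$.
\end{claim}

\begin{proof}
Every $e_s$ divides $N$, so $2^{e_s}-1$ divides~$Q$.

Next we show that $e_0>e_1>\dots>e_S$. The first inequality is clear. For $s\ge1$, the number $e_s$ is $2\cdot4^{\ell^2}$ times the product of $1+4^{i-\ell}$ over all $i$ with $b_i=0$. Incrementing $s$ replaces one factor $1+4^{i-\ell}$ by $\prod_{i'<i}(1+4^{i'-\ell})$. This product is smaller than the factor, by induction on $i$ and \eqref{eq:rho} with $m=\ell$. All $e_s$ are even, so in fact $e_{s-1}\ge e_s+2$.

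For $s\ge1$, writing $d=e_s$ and $e=e_{s-1}$, we have
\[
f_s-1=\frac{2^{-d}-2^{1-e}+2^{-2e}}{1-2^{-d}},
\qquad\text{and hence}\qquad
2^{-e_s-1}<f_s-1<2^{1-e_s}.
\]
Also $0<f_0-1<2^{1-e_0}$. Therefore $f_{s-1}-1<2^{1-e_{s-1}}\le2^{-e_s-1}<f_s-1$. Finally, $r_0,r_S\le4/3$ gives $g>1$.
\end{proof}

Let $m$ be least such that $2^m\ge3N$, and let $J=2m2^m-N$. Then $m$ is polynomial in $\ell$, and $J$ is even and at least~$2N$. The common denominator is
\[
q=2^JQ=4^{m2^m}-2^J.
\]
The numerators are
\begin{align*}
q f_0&=2^{J+N},\\
q f_s&=2^{J+e_s-2e_{s-1}}\cdot G(N/e_s,e_s)\cdot G(e_{s-1},1)^2\qquad(s\ge1),\\
q\,g&=2^{J+1-N-e_S}\cdot G(N,1)^2\cdot G(e_S,1).
\end{align*}
All exponents and arguments here are naturals, and are computable from $s$ in time polynomial in~$\ell$. We can thus construct in polynomial time a circuit that describes the increasing function $s\mapsto qf_s$. The same holds for the constant functions $qf_0$, $qg$, $2^J$, $Q$ and $2^{J/2}Q$.

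\subsection{Construction}

Let $\pr{Sub}=\pr{Add}[2^J]\ \pr{Take}_m$. By Lemmas \ref{lm:take} and~\ref{lm:add}, this procedure is steady. When $\vr{x}\le S$, it decreases $\vr{y}$ by at least $q$, and it can do so by exactly $q$ if $\vr{y}\ge q$. We define three multiplications and a recursion:
\begin{align*}
\pr{Base}&=\pr{Nest}\bigl(\pr{Sub},\ \varepsilon,\ \pr{Add}[qf_0]\bigr),\\
\pr{Step}&=\pr{Nest}\bigl(\pr{Sub},\ \varepsilon,\ \pr{Add}[s\mapsto qf_s]\bigr),\\
\pr{Last}&=\pr{Nest}\bigl(\pr{Sub},\ \varepsilon,\ \pr{Add}[qg]\bigr),\\
\pr{Merge}&\to\varepsilon\ \mid\ \sub{x}{1}\ \pr{Merge}\ \pr{Merge}\ \add{x}{1}\ \pr{Step}.
\end{align*}
The plan is to multiply by $r_0$ many times, which forces divisibility by a high power of~$Q$. Then $\pr{Merge}$ repeatedly trades two factors $r_{s-1}$ for one factor $r_s$, and $\pr{Last}$ brings the product to~$2$. The procedures of Proposition~\ref{pr:gen} are given by
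\begin{align*}
\pr{Double}&=\add{x}{S}\ \ \pr{Base}\ \ \pr{Rep}_1(\pr{Base})\ \ \pr{Merge}\ \ \pr{Last}\ \ \sub{x}{S},\\
\pr{High}&=\pr{Nest}^+\bigl(\add{y}{1},\ \ \pr{Double},\ \ \sub{y}{2}\add{x}{1}\bigr),\\
\pr{Times}&=\pr{Nest}\bigl(\sub{y}{1},\ \varepsilon,\ \pr{Add}[Q]\bigr),\\
\pr{Low}&=\add{x}{S-1}\ \ \pr{Add}[2^{J/2}Q]\ \ \pr{Rep}_1(\pr{Times})\ \ \sub{x}{S-1},
\end{align*}
and the number is
\[
B=2^{J/2}\,Q^{2^{S-1}+1},\qquad\text{so that}\qquad B^2=2^JQ^{2^S+2}=q\,Q^{2^S+1}.
\]

\subsection{Correctness}

The procedures $\pr{Base}$, $\pr{Step}$, $\pr{Last}$, $\pr{Times}$ and $\pr{Merge}$ are steady, by induction on derivations. In a run of $\pr{High}$ or $\pr{Low}$ from $(0,0)$, all their calls therefore start with $\vr{x}\le S$. The \emph{factor} of a call of $\pr{Base}$, $\pr{Step}$ or $\pr{Last}$ that starts with $\vr{x}=s$ is $f_0$, $f_s$ or $g$, respectively.

\begin{claim}\label{cl:call}
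A call with factor $f$ that starts with $\vr{y}=y$ ends with $\vr{y}\le fy$. It can end with $\vr{y}=fy$ if and only if $q$ divides~$y$.
\end{claim}

\begin{proof}
If the depth is $k$, then $0\le\vr{y}\le y-kq$ at the centre. The final value is thus at most $y+kq(f-1)\le fy$. As $f>1$, equality requires $kq=y$. If $kq=y$, equality is attained when every $\pr{Sub}$ and $\pr{Add}$ changes $\vr{y}$ by exactly the intended amount.
\end{proof}

Let $\mu_s=r_s/r_0^{2^s}$. Then $\mu_0=1$ and $\mu_s=\mu_{s-1}^2f_s>1$ for $s\ge1$.

\begin{claim}\label{cl:merge}
Let $s\le S$.
\begin{enumerate}
\item[(i)] In every run of $\pr{Merge}$ from $\vr{x}=s$, the factors of the calls of $\pr{Step}$ have product at most~$\mu_s$.
\item[(ii)] If $b\in\N$ is a multiple of $q\,Q^{2^s}$, then $\pr{Merge}$ has a run from $(s,\,b\,r_0^{2^s})$ to $(s,\,b\,r_s)$.
\end{enumerate}
\end{claim}

\begin{proof}
Both parts are by induction on~$s$. For $s=0$, only the empty production can be used, and both are clear. For $s\ge1$, part (i) follows from $\mu_s=\mu_{s-1}^2f_s>1$.

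For (ii), recall that $Qr_0$ and $Qr_{s-1}$ are integers. Hence both $b\,r_0^{2^{s-1}}$ and $b\,r_{s-1}$ are multiples of $q\,Q^{2^{s-1}}$. Applying the hypothesis to these two numbers, the two recursive calls can change $\vr{y}$ as follows:
\[
b\,r_0^{2^s}\ \longrightarrow\ b\,r_0^{2^{s-1}}r_{s-1}\ \longrightarrow\ b\,r_{s-1}^2.
\]
The last number is a multiple of $q$, so by Claim~\ref{cl:call} the call of $\pr{Step}$ can turn it into $b\,r_s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:gen}]
Clearly $B\ge2^{2^{S-1}}$, and the procedures are computable in polynomial time.

Consider a run of $\pr{High}$ from $(0,0)$ with outer depth $a\ge1$. It calls $\pr{Double}$ at $(0,a)$. By Example~\ref{ex:rep}, there are at most $2^S+1$ calls of $\pr{Base}$. By Claim~\ref{cl:merge}(i), the product of the factors of all calls is therefore at most
\[
r_0^{2^S+1}\cdot\mu_S\cdot g=r_0\,r_S\,g=2.
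\]
Afterwards the run subtracts $2a$ from~$\vr{y}$. By Claim~\ref{cl:call} and Example~\ref{ex:mul}, the product equals $2$ and every call multiplies $\vr{y}$ by exactly its factor. So the run ends in $(a,0)$, there are exactly $2^S+1$ calls of $\pr{Base}$, and every call starts from a multiple of~$q$.

Applied to the first call, the last fact shows that $2^J$ divides~$a$. Applied to the call that follows the last $\pr{Base}$, it shows that $Q$ divides the integer $a\,(2^N/Q)^{2^S+1}$. Since $Q$ is odd, $a$ is a multiple of $2^JQ^{2^S+2}=B^2$.

Conversely, let $a=B^2=q\,Q^{2^S+1}$. Then $a\,r_0^t$ is a multiple of $q$ for all $t\le2^S$, so $2^S+1$ calls of $\pr{Base}$ can lead to $\vr{y}=b\,r_0^{2^S}$, where $b=a\,r_0$ is a multiple of $q\,Q^{2^S}$. By Claim~\ref{cl:merge}(ii), $\pr{Merge}$ can lead to $b\,r_S$. This is a multiple of $q$, so $\pr{Last}$ can lead to $2a$, and the run ends in $(B^2,0)$. This proves~(a).

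For (b), each call of $\pr{Times}$ multiplies $\vr{y}$ by at most $Q$, and can do so exactly. By Example~\ref{ex:rep}, there are at most $2^{S-1}$ such calls, and that many are possible. The largest final value of $\vr{y}$ is thus $2^{J/2}Q\cdot Q^{2^{S-1}}=B$, and the final value of $\vr{x}$ is always~$0$.
\end{proof}

\section{Toll Machines}
\label{s:toll}

A budget of $B^2$ will let us simulate the following kind of machine. A \emph{toll machine} is a nondeterministic finite automaton with three counters $\vr{u},\vr{t},\vr{r}$ that range over~$\N$. Their sum is called the \emph{total}. Each transition is of one of two kinds:
\begin{itemize}
\item a \emph{move} adds to the counters a vector in $\Z^3$ whose entries sum to zero;
\item a \emph{test} $\test{i}{j}$, for distinct counters $\vr{i}$ and $\vr{j}$, requires $\vr{i}=0$ and subtracts $1$ from~$\vr{j}$.
\end{itemize}
Thus the total decreases by one with every test and is otherwise constant. We write $\lp{\cdots}$ for code that is repeated any number of times.

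\begin{proposition}\label{pr:toll}
From an instance of the problem in Section~\ref{s:queue}, a toll machine is computable in polynomial time such that the following holds for every $B\ge2^{T^3}$ and the initial values $(\vr{u},\vr{t},\vr{r})=(0,0,B)$.
\begin{enumerate}
\item[(a)] If the machine can reach its final state, then the queue automaton accepts.
\item[(b)] If the queue automaton accepts, then the machine can reach its final state with total~$0$.
\end{enumerate}
\end{proposition}

Let $\beta=2^\kappa$ be the least power of two that is at least $64$ and at least $8|\Gamma|$. As $n$ is large and $|\Gamma|\le n$, we have $\kappa\le T$. We identify the letters of $\Gamma$ with distinct integers in $[\beta/2,\,5\beta/8)$. A word $\omega$ is read as a number $\overline{\omega}$ in base $\beta$, with the first letter most significant. If $\omega$ has length $j\ge1$, then
\begin{equation}\label{eq:size}
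\tfrac12\beta^j\le\overline{\omega}<\tfrac58\beta^j.
\end{equation}

\subsection{Arithmetic}

The counter $\vr{u}$ holds the number we compute with, $\vr{t}$ is zero between macros, and $\vr{r}$ holds the rest of the total. Below, $M$ denotes the total at the start of a macro.

\paragraph{Operations with constants.}
The macros $\vr{u}\pe c$ and $\vr{u}\me c$ are single moves between $\vr{u}$ and~$\vr{r}$. Multiplication and exact division are
\begin{align*}
\vr{u}\te c:\quad&\lp{\vr{u}\me1,\ \vr{t}\pe1};\ \ \test{u}{r};\\
&\lp{\vr{t}\me1,\ \vr{u}\pe c,\ \vr{r}\me c-1};\ \ \test{t}{r},\\[2pt]
\vr{u}\de c:\quad&\lp{\vr{u}\me c,\ \vr{t}\pe1,\ \vr{r}\pe c-1};\ \ \test{u}{r};\\
&\lp{\vr{t}\me1,\ \vr{u}\pe1};\ \ \test{t}{r}.
\end{align*}
Every completed execution of these four macros has the effect that its name says. Such an execution exists whenever the result is a natural number and both the old and the new value of $\vr{u}$ are at most $M-2$. By guessing a remainder and subtracting it before dividing, we also obtain division with rounding down. If we then undo both operations, we obtain tests of $\vr{u}$ modulo~$c$.

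\paragraph{Scaling.}
The macro \textbf{scale} assumes that $\vr{u}$ is coprime to $105$, and multiplies it by~$\beta^T$. It keeps three auxiliary counters $i_1,i_2,i_3$ as the exponents of $3,5,7$ in $\vr{u}$, following Minsky~\cite{Minsky67}. The operations above can increment them, decrement them and test them for zero. The macro runs the following deterministic program, in which doubling is done by a transfer to $i_3$ and back.
\begin{quote}
Set $i_1$ to $1$ and double it $n$ times. Set $i_2$ to $1$.\\
While $i_1>0$, decrement $i_1$ and double $i_2$.\\
While $i_2>0$, decrement $i_2$ and do $\vr{u}\te\beta$.
\end{quote}
The last loop runs $T$ times, and all three exponents end at zero. The macro has polynomial size and performs $O(T)$ tests. Before the last loop we have $i_1+i_2+i_3\le2T$, and $7^{2T}\le\beta^T$. During that loop, factors $5$ are replaced by factors~$\beta$. So $\vr{u}$ never exceeds its final value, and that value is again coprime to~$105$.

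\paragraph{Removing a leading digit.}
As with a bounded counter (cf.~\cite{FJ15}), the total gives access to the high digits of~$\vr{u}$. Let $\textbf{shift}_0$ be $\vr{u}\te2$, and let $\textbf{shift}_1$ be
\[
\lp{\vr{u}\me1,\ \vr{r}\me1,\ \vr{t}\pe2};\ \ \test{r}{t};\ \ \lp{\vr{t}\me1,\ \vr{r}\pe1};\ \ \test{t}{r}.
\]
The latter subtracts $\vr{r}=M-\vr{u}$ from~$\vr{u}$. For $b\in\{0,1\}$, a completed $\textbf{shift}_b$ therefore replaces $\vr{u}$ by $2\vr{u}-bM$. It can be completed whenever both the old and the new value lie in $[0,M-2]$. For a letter $\gamma$ with binary digits $b_{\kappa-1}\cdots b_0$, the macro $\textbf{pop}(\gamma)$ is $\textbf{shift}_{b_{\kappa-1}};\dots;\textbf{shift}_{b_0}$.

\subsection{Construction}

Let $H=\beta^{4T}$. The machine begins with two preparatory lines.
\begin{enumerate}
\item[1.] $\vr{u}\pe1$; four times \textbf{scale}; $\lp{\test{t}{r}}$; $\test{r}{u}$;\\
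$\lp{\vr{u}\me1,\ \vr{r}\pe1}$; $\test{u}{r}$.
\item[2.] $\vr{u}\pe\#$; $\lp{\vr{u}\te\beta;\ \vr{u}\pe\square}$.
\end{enumerate}
Line 1 computes $H$ and discards the rest of the total. Whenever it is completed, the counters are $(0,0,H-2)$. Line 2 guesses the initial queue.

The machine keeps a state $p$ of the queue automaton in its control, starting with the initial one. While $p$ is not a halting state, it performs the following \emph{round}.
\begin{enumerate}
\item[3.] Choose $c\in\{0,\dots,104\}$; $\vr{u}\pe c$; check that $\vr{u}\equiv1\pmod{105}$.
\item[4.] Three times \textbf{scale}.
\item[5.] Choose $\gamma\in\Gamma$; $\textbf{pop}(\gamma)$.
\item[6.] $\lp{\text{divide $\vr{u}$ by $\beta$ rounding down};\ \vr{u}\me1;\ \vr{u}\pe1}$.
\item[7.] With $(p',\gamma')=\delta(p,\gamma)$, do $\vr{u}\me c\beta$; $\vr{u}\pe\gamma'$; replace $p$ by~$p'$.
\end{enumerate}
Line 4 appends $3T$ zero digits, which absorb the error made in line~5. Line 6 guesses how many digits to remove, and a wrong guess will block the next round.

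If $p$ is rejecting, the machine is stuck. If $p$ is accepting, the machine executes $\lp{\vr{u}\me1,\ \vr{r}\pe1}$ and $\lp{\test{t}{r}}$, and enters its final state.

\subsection{Correctness}

Let $\Delta=\beta^{2T}$ and $R=|P|\cdot|\Gamma|^T$. The queue automaton is deterministic and halts, so it halts within $R$ steps.

\begin{claim}\label{cl:total}
In every run, from the end of line 1 and throughout the first $R$ rounds, the total lies in $[H-\Delta,\,H)$.
\end{claim}

\begin{proof}
After line 1 we have $\vr{u}<H$. The loop in line 2 thus has at most $4T$ iterations. So does the loop in line 6, since it requires $\vr{u}$ to stay positive. Line 3 ensures the assumption of \textbf{scale}. Hence line 2 and each round perform $O(T)$ tests, with an absolute constant. As $R\le T(\beta/8)^T$ and $n$ is large, there are at most $\Delta-2$ tests altogether.
\end{proof}

\begin{claim}\label{cl:pop}
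Suppose that one of the first $R$ rounds starts with $\vr{u}=w$ and completes line~5. Then $\gamma=\lfloor(w+c)/\beta^{T-1}\rfloor$, and at that point
\[
\lfloor\vr{u}/\beta^{3T}\rfloor=\beta(w+c)-\gamma\beta^T.
\]
In particular, $\frac12\beta^T\le w+c<\frac58\beta^T$.
\end{claim}

\begin{proof}
Line 5 starts with $\vr{u}=\beta^{3T}(w+c)$. By Claim~\ref{cl:total}, each $\textbf{shift}_b$ replaces $\vr{u}$ by $2\vr{u}-bH$ plus a number in $[0,\Delta]$. So line 5 ends with
\[
\vr{u}=\beta^{3T}w'+\eta,\qquad\text{where } w'=\beta(w+c)-\gamma\beta^T\text{ and }0\le\eta\le\beta\Delta<\beta^{3T}.
\]
Thus $w'=\lfloor\vr{u}/\beta^{3T}\rfloor$. From $0\le\vr{u}<H$ we get $0\le w'<\beta^T$, which gives the formula for~$\gamma$. The last statement holds because $\gamma$ is a letter.
\end{proof}

Call a number \emph{wrong} if it is greater than $\beta^T$ or smaller than $\beta^{T-1}+\beta$. By Claim~\ref{cl:pop}, if one of the first $R$ rounds starts with a wrong number, then it cannot complete line~5.

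\begin{claim}\label{cl:round}
Suppose that one of the first $R$ rounds starts with $\vr{u}=\overline{\gamma_1\omega}$, where $\gamma_1\in\Gamma$ and $\omega\in\Gamma^{T-1}$. If it is completed, then $\gamma=\gamma_1$, and it ends either with $\vr{u}=\overline{\omega\gamma'}$ or with a wrong number. Moreover, it can be completed with $\vr{u}=\overline{\omega\gamma'}$.
\end{claim}

\begin{proof}
Let $w=\overline{\gamma_1\omega}$. By \eqref{eq:size} we have $\overline{\omega}+c<\beta^{T-1}$. So Claim~\ref{cl:pop} gives $\gamma=\gamma_1$, and $\lfloor\vr{u}/\beta^{3T}\rfloor=\beta(\overline{\omega}+c)$ after line~5. There are three cases for line~6.
\begin{itemize}
\item After exactly $3T$ divisions, line 7 produces $\beta\,\overline{\omega}+\gamma'=\overline{\omega\gamma'}$.
\item After fewer divisions, $\vr{u}\ge\beta^2(\overline{\omega}+c)$, and line 7 leaves at least $\beta^2\,\overline{\omega}>\beta^T$.
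\item After more divisions, $\vr{u}\le\overline{\omega}+c<\beta^{T-1}$, and line 7 leaves less than $\beta^{T-1}+\beta$.
\end{itemize}

It remains to see that the round is not blocked if we choose the right $c$, the letter $\gamma_1$ and $3T$ divisions. For $i=0,\dots,\kappa$, the value after $i$ shifts is then
\[
\beta^{3T}\bigl(2^i(w+c)\bmod\beta^T\bigr)+\eta_i\qquad\text{with }0\le\eta_i\le\beta\Delta.
\]
It lies between $0$ and $H-\beta^{3T}+\beta\Delta\le H-\Delta-2$. The values in lines 3 and 4 are at most the one for $i=0$, and those in lines 6 and 7 are at most the one for $i=\kappa$. All quotients in line 6 are positive. By Claim~\ref{cl:total}, every macro can be completed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:toll}]
The machine has polynomial size. For (a), consider a run that reaches the final state. We show by induction on $i$ that, after $i$ rounds, $p$ is the state of the queue automaton after $i$ steps, and $\vr{u}$ is either the value of its queue or a wrong number.

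For $i=0$, line 2 produces the value of $\#\,\square^{j-1}$ for some $j\ge1$, which by \eqref{eq:size} is wrong unless $j=T$. Suppose that the statement holds for $i$ and that another round follows. Then the automaton has not halted after $i$ steps, so $i<R$. The round is completed, so it does not start with a wrong number, and Claim~\ref{cl:round} gives the statement for $i+1$. At the end $p$ is accepting, so the automaton accepts.

For (b), we have $B\ge2^{T^3}\ge2H$. The calls of \textbf{scale} in line 1 perform $O(T)$ tests on values at most $H$, so that line can be completed. In line 2 we choose the queue of length $T$, and then we follow the automaton by the last part of Claim~\ref{cl:round}. The two final loops bring the total to~$0$.
\end{proof}

\section{Main Result}
\label{s:main}

It remains to connect the generator to the toll machine. We first replace the tests by a quadratic budget, with the four-loop test used in \cite{Lasota22,CO22}. This leaves four counters. We then use the familiar fact that a linear recursion has two copies of each counter, one before the recursive call and one after it (cf.~\cite{AG11}).

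\begin{lemma}\label{lm:fold}
From a toll machine, a procedure $\pr{Sim}$ is computable in polynomial time such that, for all $M\in\N$:
\begin{enumerate}
\item[(a)] if $\pr{Sim}$ has a run from $(D,0)$ to $(0,M)$ with $D\ge M^2$, then $D=M^2$ and the machine can reach its final state from $(0,0,M)$;
\item[(b)] if the machine can reach its final state with total $0$ from $(0,0,M)$, then $\pr{Sim}$ has a run from $(M^2,0)$ to $(0,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We turn the machine into a VASS $\mathcal{V}$ with a fourth counter~$\vr{b}$. Moves are kept. A test $\test{i}{j}$, where $\vr{k}$ is the third counter of the machine, is replaced by
\begin{align*}
&\vr{j}\me1,\ \vr{b}\me1;\\
&\lp{\vr{j}\me1,\ \vr{i}\pe1,\ \vr{b}\me1};\quad\lp{\vr{k}\me1,\ \vr{j}\pe1,\ \vr{b}\me1};\\
&\lp{\vr{j}\me1,\ \vr{k}\pe1,\ \vr{b}\me1};\quad\lp{\vr{i}\me1,\ \vr{j}\pe1,\ \vr{b}\me1}.
\end{align*}
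Let $i,j,k$ be the values of the three counters after the first line, and let $L=i+j+k$. The numbers of iterations of the four loops satisfy
\[
n_1\le j,\qquad n_2\le k,\qquad n_3\le j-n_1+n_2,\qquad n_4\le i+n_1.
\]
Their sum is thus at most $i+j+n_1+2n_2\le2L-i$. It equals $2L$ if and only if $i=0$ and $(n_1,n_2,n_3,n_4)=(j,k,k,j)$. In that case the loops restore the three counters, so the test is simulated correctly. These iteration numbers are possible whenever $i=0$.

The code decreases the square of the total by $(L+1)^2-L^2=2L+1$, and it decreases $\vr{b}$ by at most that amount. Hence the \emph{surplus}
\[
\vr{b}-(\vr{u}+\vr{t}+\vr{r})^2
\]
never decreases from one simulated transition to the next. If it stays the same across a test, then that test is simulated correctly.

Now introduce a procedure $X_p$ for each state $p$ of~$\mathcal{V}$. For each transition from $p$ to $p'$ that adds $(c_1,c_2,c_3,c_4)$ to $(\vr{b},\vr{u},\vr{t},\vr{r})$, take the production
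\[
X_p\ \to\ (c_1,c_2)\ \ X_{p'}\ \ (-c_3,-c_4).
\]
For the final state $p$, take $X_p\to\varepsilon$. By induction on derivations, $X_p$ has a run from $(b,u)$ to $(t,r)$ if and only if $\mathcal{V}$ can go from state $p$ with values $(b,u,t,r)$ to its final state with values that satisfy $\vr{b}=\vr{t}$ and $\vr{u}=\vr{r}$. Let $\pr{Sim}$ be the procedure of the initial state.

In (a), the surplus starts at $D-M^2\ge0$. At the end we have $\vr{b}=\vr{t}\le(\vr{u}+\vr{t}+\vr{r})^2$, so the surplus is at most~$0$. It is therefore $0$ throughout, so $D=M^2$ and all tests are simulated correctly.

In (b), we simulate the run of the machine with surplus $0$ throughout. The counter $\vr{b}$ then stays nonnegative, and all four counters end at~$0$.
\end{proof}

\begin{theorem}\label{thm:main}
The reachability problem for two-dimensional pushdown VASS is 2-\expspace-hard under polynomial-time reductions, even if all counter updates are written in unary.
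\end{theorem}

\begin{proof}
Take an instance of the problem in Section~\ref{s:queue}. Let $\pr{Sim}$ be obtained from it by Proposition~\ref{pr:toll} and Lemma~\ref{lm:fold}. Apply Proposition~\ref{pr:gen} with $\ell=n+2$. Then $S-1\ge3\cdot2^n$, and so $B\ge2^{T^3}$. Consider the program whose start symbol has the single production
\[
\pr{Start}\ \to\ \pr{High}\ \ \pr{Sim}\ \ \pr{Low}',
\]
where $\pr{Low}'$ is the mirror of $\pr{Low}$. It is computable in polynomial time.

Suppose that the queue automaton accepts. By Proposition~\ref{pr:gen}, Proposition~\ref{pr:toll}(b) and Lemma~\ref{lm:fold}(b), there is a run
\[
(0,0)\xrightarrow{\ \pr{High}\ }(B^2,0)\xrightarrow{\ \pr{Sim}\ }(0,B)\xrightarrow{\ \pr{Low}'\ }(0,0).
\]

Conversely, consider any run from $(0,0)$ to $(0,0)$. By Proposition~\ref{pr:gen}, its call of $\pr{Sim}$ leads from some $(D,0)$ to some $(0,M)$ with $D\ge B^2\ge M^2$. By Lemma~\ref{lm:fold}(a), we have $M=B$, and the toll machine can reach its final state from $(0,0,B)$. By Proposition~\ref{pr:toll}(a), the queue automaton accepts.

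Finally, we replace the terminals by powers of unit vectors and translate the grammar to a pushdown automaton, as in Section~\ref{s:prog}.
\end{proof}

The generator alone does not rely on any condition on the final counter values, so it also gives long runs for the coverability problem.

\begin{corollary}
For every $\ell\ge1$, there is a program of size polynomial in $\ell$ that has a run from $(0,0)$, and all of whose runs from $(0,0)$, wherever they end, have length at least $2^{2^{2^\ell}}$.
\end{corollary}

\begin{proof}
Take $\pr{High}$. By the proof of Proposition~\ref{pr:gen}, the outer depth of each of its runs from $(0,0)$ is at least $B^2\ge2^{2^S}$.
\end{proof}

\section{Concluding Remarks}

Reachability with two counters and a stack is decidable~\cite{GKM26} and, as we have shown, 2-\expspace-hard. We do not know whether it is elementary. Our generator does not seem to iterate further, since the level in Section~\ref{s:const} occupies one counter and the level in Section~\ref{s:gen} occupies both.

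For coverability in dimension two we have obtained long runs but no new hardness result, because the mirror of $\pr{Low}$ relies on the exact final configuration.

\end{document}
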